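\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\dgn}{dgn}
\DeclareMathOperator{\loglog}{log\,log}

\begin{document}

\title[Dimension without large standard examples]{Nearly tight bounds for the dimension of posets without large standard examples}
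\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A poset containing the standard example $S_d$ has dimension at least $d$, but dimension can also be large for other reasons, as it is in the divisibility order.
We prove that every $n$-element poset that does not contain $S_d$ has dimension at most $n^{1-1/(d-1)+o(1)}$.
This improves the exponent $1-1/(2^{d-1}-1)$ obtained by Hodor, Micek and Trotter, who also showed that the exponent cannot be smaller than $1-1/(d-2)$.
More precisely, we show that for fixed $d$, such a poset of VC-dimension $v$ has dimension at most $n^{1-1/v+o(1)}$, and this is best possible whenever $2 \leq v \leq d-2$.
The proof combines a branching random construction of linear extensions with a Sauer--Shelah bound for samples that are chosen adaptively.
\end{abstract}

\maketitle

\section{Introduction}

Dushnik and Miller~\cite{DM} defined the \emph{dimension} $\dim P$ of a poset $P$ as the least number of linear orders whose intersection is $P$.
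The simplest poset of dimension $d$ is the \emph{standard example} $S_d$, which has elements $a_1, \dotsc, a_d, b_1, \dotsc, b_d$ and whose only strict relations are $a_i < b_j$ for $i \neq j$.
A central question of dimension theory is to what extent standard examples account for large dimension.

The divisibility order on $[N] = \{1, \dotsc, N\}$ shows that they do not account for all of it.
Its standard examples have order $O(\log N/\loglog N)$, whereas its dimension is at least a constant times the square of this quantity, as shown by Lewis and Souza~\cite{LS}.
All logarithms are natural unless a base is indicated.
Souza and Versteegen~\cite{SV} matched this lower bound up to a factor of order $\log\loglog N$.
One of their tools, refining a result of F\"uredi and Kahn~\cite{FK}, is that $m$ subsets of $[N]$ of size at most $k$, ordered by inclusion, form a poset of dimension $O(k \log (mN))$.
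Such a poset cannot contain $S_{k+2}$.
We ask what can be said when the absence of a standard example is all that is known.

Write $f(d,n)$ for the largest dimension of an $n$-element poset that does not contain $S_d$, and $\gamma_d$ for the infimum of all $\gamma$ with $f(d,n) = O(n^\gamma)$.
The posets without $S_2$ are the interval orders, and F\"uredi, Hajnal, R\"odl and Trotter~\cite{FHRT} showed that $f(2,n)$ has order $\loglog n$.
For fixed $d \geq 3$, Bir\'o, Hamburger and P\'or~\cite{BHP} proved that $f(d,n) = o(n)$, while Bir\'o, Hamburger, Kierstead, P\'or, Trotter and Wang~\cite{BHKPTW} used random posets to show that $\gamma_d \to 1$ as $d \to \infty$.
The first power saving is very recent, and is due to Hodor, Micek and Trotter~\cite{HMT}.

\begin{theorem}[Hodor, Micek and Trotter]
\label{thm:hmt}
We have $1/3 \leq \gamma_3 \leq 2/3$ and, for $d \geq 4$,
\begin{equation*}
    1 - \frac{1}{d-2} \leq \gamma_d \leq 1 - \frac{1}{2^{d-1}-1}.
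\end{equation*}
\end{theorem}

The two denominators are exponentially far apart.
Our main result reduces their difference to one.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ such that, for all $d \geq 3$ and $n \geq 3$,
\begin{equation*}
    f(d,n) \leq n^{1 - 1/(d-1) + C (\loglog n/\log n)^{1/3}}.
\end{equation*}
In particular, $\gamma_d \leq 1 - 1/(d-1)$.
\end{theorem}

We deduce this from a statement in which the exponent is exact.
The \emph{VC-dimension} of $P$ is the VC-dimension of its family of principal downsets $\{a \in P : a \leq b\}$, where $b \in P$.
It is at most $d-1$ if $P$ does not contain $S_d$.

\begin{theorem}
\label{thm:vc}
There is an absolute constant $C$ with the following property.
Let $h \geq 2$, $v \geq 1$ and $n \geq 3$ be integers, and let $P$ be an $n$-element poset that does not contain $S_{h+1}$ and has VC-dimension at most $v$.
Then
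\begin{equation*}
    \dim P \leq n^{1 - 1/v + C\theta},
    \qquad \text{where} \qquad
    \theta = \Bigl(\frac{h \loglog n}{v \log n}\Bigr)^{1/3}.
\end{equation*}
\end{theorem}

Projective spaces show that the exponent $1 - 1/v$ is best possible whenever $2 \leq v < h$.
Some restriction on standard examples is needed, because they have VC-dimension at most $3$.
Read in the other direction, Theorem~\ref{thm:main} finds large standard examples in posets of large dimension.

\begin{corollary}
\label{cor:forcing}
Fix $0 < \eps < 1/2$, and let $P$ be a poset with $n$ elements, where $n$ is sufficiently large.
\begin{enumerate}
\item If $\dim P \geq n^{1-\eps}$, then $P$ contains $S_d$ with $d = \lceil 1/\eps \rceil$.
\item If $\dim P \geq n/(\log n)^2$, then $P$ contains $S_d$ with $d \geq c(\log n/\loglog n)^{1/3}$, where $c > 0$ is an absolute constant.
\end{enumerate}
\end{corollary}

When $1/\eps$ is not an integer, the value of $d$ in (i) is within one of the best possible.
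The bounds in~\cite{HMT} give $d$ of order $\log(1/\eps)$ in (i) and of order $\loglog n$ in (ii).
We do not determine $\gamma_d$ exactly for any $d \geq 3$.

Our proof keeps one step from~\cite{HMT}, which passes from a dense part of the poset to a part with smaller standard examples.
That step is expensive, and we arrange to use it only at subpolynomial scales.
The polynomial saving comes instead from a long hierarchy of partitions, along which we grow a random linear extension as a branching process.
The main new ingredient is a count of the parts in this hierarchy, Proposition~\ref{prop:count}, which retains the exponent of the Sauer--Shelah lemma although every part is split by a sample of its own.

Section~\ref{sec:standard} contains the definitions and translates Theorem~\ref{thm:main} to suborders of the cube and to divisibility orders.
Section~\ref{sec:projective} presents the lower bound.
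Sections~\ref{sec:sparse} and~\ref{sec:shatter} provide two ways of splitting a set of pairs, and Section~\ref{sec:hierarchy} combines them into the hierarchy.
The results above are proved in Section~\ref{sec:main}, and Section~\ref{sec:remarks} discusses what remains open.

\section{Standard examples and cover-free families}
\label{sec:standard}

All posets are finite, and $P$ \emph{contains} $Q$ if some subset of $P$ with the induced order is isomorphic to $Q$.
Throughout, a \emph{pair} is an ordered pair $(a,b) \in P^2$ with $a \not\leq b$.
A linear extension of $P$ \emph{reverses} the pair $(a,b)$ if it puts $b$ below $a$.
Thus $\dim P$ is the least number of linear extensions that together reverse all pairs.

For $b \in P$, write $D(b) = \{a \in P : a \leq b\}$.
The \emph{trace} of $b$ on a set $Y \subseteq P$ is $D(b) \cap Y$.
A set $B \subseteq P$ \emph{shatters} $Y$ if every subset of $Y$ is the trace of some $b \in B$, and the VC-dimension of $P$ is the largest size of a set shattered by $P$.

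A \emph{standard system} of order $s$ consists of elements $a_1, \dotsc, a_s, b_1, \dotsc, b_s$ of $P$ such that $a_i \leq b_j$ if and only if $i \neq j$.
The following observation is well known.

\begin{lemma}
\label{lem:system}
Let $h \geq 2$, and suppose that $P$ does not contain $S_{h+1}$.
Then every standard system in $P$ has order at most $h$, and $P$ has VC-dimension at most $h$.
\end{lemma}
\begin{proof}
Consider a standard system of order $h+1 \geq 3$.
For $i \neq j$, each of $a_i \leq a_j$ and $b_j \leq b_i$ would imply $a_i \leq b_i$.
If $b_j \leq a_i$ for some $i$ and $j$, then $a_k \leq a_i$ for $k \notin \{i,j\}$, which we have just excluded.
The system is therefore a copy of $S_{h+1}$, a contradiction.
Finally, a shattered set $\{a_1, \dotsc, a_s\}$ gives a standard system of order $s$, by choosing $b_i$ with trace $\{a_j : j \neq i\}$.
\end{proof}

The \emph{core} of a nonempty set $B \subseteq P$ is $\core(B) = \bigcap_{b \in B} D(b)$.
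The next lemma also appears in~\cite{HMT}.

\begin{lemma}
\label{lem:core}
Let $h \geq 2$, and suppose that $P$ does not contain $S_{h+1}$.
Then every nonempty $B \subseteq P$ has a nonempty subset $B'$ with $|B'| \leq h$ and $\core(B') = \core(B)$.
\end{lemma}
\begin{proof}
Let $B' = \{b_1, \dotsc, b_s\}$ be a minimal nonempty subset with the same core as $B$.
If $s \geq 2$, then for each $i$ there is an element $a_i \in \core(B' \setminus \{b_i\}) \setminus D(b_i)$.
This is a standard system, so $s \leq h$.
\end{proof}

A family of sets is \emph{$r$-cover-free} if none of its members lies in the union of $r$ others.
Souza and Versteegen~\cite{SV} use such families to build embeddings into cubes of small dimension.
Theorem~\ref{thm:main} gives a connection of another kind: a suborder of the cube with large dimension must contain one.

\begin{corollary}
\label{cor:cover}
Let $r \geq 2$.
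Each of the following posets has dimension at most $n^{1 - 1/r + o(1)}$ as $n \to \infty$:
\begin{enumerate}
\item a family $\cF$ of $n$ sets, ordered by inclusion, that has no $r$-cover-free subfamily with $r+1$ members;
\item the divisibility order $\cD_A$ on a set $A$ of $n$ positive integers such that, among any $r+1$ of them, one divides the least common multiple of the others.
\end{enumerate}
\end{corollary}
\begin{proof}
In a copy of $S_{r+1}$, the element $b_i$ lies above the union, or the least common multiple, of the elements $a_j$ with $j \neq i$, but it does not lie above $a_i$.
Hence $a_1, \dotsc, a_{r+1}$ would violate the hypothesis, and Theorem~\ref{thm:main} applies with $d = r+1$.
\end{proof}

\section{Dimension of projective spaces}
\label{sec:projective}

For $d \geq 4$, the lower bound in Theorem~\ref{thm:hmt} comes from incidences in projective spaces.
These examples of Hodor, Micek and Trotter also show that Theorem~\ref{thm:vc} is tight, so we include a short verification.

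\begin{proposition}
\label{prop:projective}
Let $v \geq 2$, and let $P$ consist of the $N$ points and the $N$ hyperplanes of the $v$-dimensional projective space over $\FF_q$, ordered by incidence.
Then $P$ does not contain $S_{v+2}$, its VC-dimension is at most $v$, and
\begin{equation*}
    \dim P \geq \frac{N}{4q(1 + \log N)} \geq \frac{N^{1 - 1/v}}{4(1 + \log N)}.
\end{equation*}
\end{proposition}
\begin{proof}
In a standard system of order at least $3$, the elements $a_i$ are linearly independent points, so there are at most $v+1$ of them.
A shattered set of size at least $3$ consists of independent points on a common hyperplane, so it has size at most $v$.

We have $q^v \leq N \leq 2q^v$.
A uniformly random point lies on a given hyperplane with probability $p = (q^v - 1)/(q^{v+1} - 1) \geq 1/(2q)$, and on two given hyperplanes with probability $(q^{v-1} - 1)/(q^{v+1} - 1) \leq p^2$.
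By Chebyshev's inequality, it avoids $t$ given hyperplanes with probability at most $1/(tp) \leq 2q/t$.
In a linear extension, a point above the $t$-th lowest hyperplane avoids the $t$ lowest hyperplanes.
Each linear extension therefore reverses at most $2qN(1 + \log N)$ of the $Nq^v \geq N^2/2$ pairs formed by a point and a hyperplane missing it.
\end{proof}

Taking $v = \lfloor 1/\eps \rfloor + 1$ and $q$ large justifies the comment after Corollary~\ref{cor:forcing}.

\section{Sparse sets of pairs}
\label{sec:sparse}

From here until the end of the proof of Theorem~\ref{thm:vc}, we fix $h$, $v$, $n$ and $P$ as in its statement.

Let $I$ be a nonempty set of pairs.
Denote by $A(I)$ and $B(I)$ its sets of first and second coordinates, and abbreviate $\core(B(I))$ to $\core(I)$.
For $X \subseteq P$, let
\begin{equation*}
    \nu_I(X) = \bigl|\{(a,b) \in I : a \in X\}\bigr|.
\end{equation*}
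Let $s(I)$ be the largest order of a standard system with all $a_i \in A(I)$ and all $b_i \in B(I)$.
Then $1 \leq s(I) \leq h$, and $s(J) \leq s(I)$ for nonempty $J \subseteq I$.

The first lemma extracts from the proof of Hodor, Micek and Trotter~\cite{HMT} the step that lowers $s$.

\begin{lemma}
\label{lem:drop}
Let $R$ be a nonempty set of pairs, and suppose that $t = \min_{c \in B(R)} \nu_R(D(c))$ is positive.
Then there is $R' \subseteq R$ with $|R'| \geq t^2/(4h|R|)$ and $s(R') < s(R)$.
\end{lemma}
\begin{proof}
Let $c$ attain the minimum, and set
\begin{equation*}
    B_0 = \bigl\{b \in B(R) : \nu_R(D(b) \setminus D(c)) \leq t/(2h)\bigr\}.
\end{equation*}
Note that $c \in B_0$.
By the choice of $c$, every $b \in B_0$ also satisfies $\nu_R(D(c) \setminus D(b)) \leq t/(2h)$.
Lemma~\ref{lem:core} then gives $\nu_R(D(c) \setminus \core(B_0)) \leq t/2$, so at least $t/2$ pairs $(a,b) \in R$ have $a \in \core(B_0)$.
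Each of them satisfies $a \leq c$, and also $b \notin B_0$, since $a \not\leq b$.

Let $u$ be the first coordinate of a uniformly random pair in $R$, and let
\begin{equation*}
    R' = \bigl\{(a,b) \in R : a \leq c \text{ and } u \in D(b) \setminus D(c)\bigr\}.
\end{equation*}
Each of the pairs just found lies in $R'$ with probability at least $t/(2h|R|)$.
We may thus fix $u \in A(R)$ so that $R'$ has the required size.
Now $u \not\leq c$, while $u$ is below all of $B(R')$ and $c$ is above all of $A(R')$.
Adding $u$ and $c$ extends any standard system counted by $s(R')$, so $s(R') < s(R)$.
\end{proof}

We iterate this lemma until every piece is sparse, in the following sense.
The \emph{degeneracy} $\dgn(I)$ is the least integer for which some linear order $\preceq_I$ on $B(I)$ satisfies
\begin{equation}
\label{eq:degeneracy}
    \bigl|\{(a,b) \in I : a \leq c \text{ and } c \preceq_I b\}\bigr| \leq \dgn(I)
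    \qquad \text{for all } c \in B(I).
\end{equation}
We fix one such order for each $I$.
If a linear extension lists the downsets $D(b)$ in this order, then each downset spoils at most $\dgn(I)$ pairs of $I$.

\begin{lemma}
\label{lem:decomposition}
Let $0 < \eta \leq 1$ and $\Lambda = 8h/\eta^2$.
Every nonempty set $I$ of pairs has a partition into nonempty sets $J_1, \dotsc, J_m$ such that
\begin{equation*}
    \sum_{k=1}^m \dgn(J_k) \leq \eta\, s(I) |I|
    \qquad \text{and} \qquad
    \sum_{k=1}^m \Lambda^{s(J_k)} \leq 2\Lambda^{s(I)}.
\end{equation*}
\end{lemma}
\begin{proof}
We use induction on $s = s(I)$.
Start with $R = I$ and $J = \varnothing$, and repeat the following until $R$ is empty.
If some $c \in B(R)$ has $\nu_R(D(c)) \leq \eta|I|$, move all pairs with second coordinate $c$ from $R$ to $J$.
Otherwise, Lemma~\ref{lem:drop} gives $R' \subseteq R$ with $s(R') \leq s-1$ and $|R'| \geq \eta^2|I|/(4h) = 2|I|/\Lambda$, and we remove $R'$ from $R$ and set it aside.
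The second case cannot occur when $s = 1$.

If $J$ is nonempty, ordering $B(J)$ by the time of removal shows that $\dgn(J) \leq \eta|I|$, and we take $J$ as one part.
At most $\Lambda/2$ sets were set aside, and we partition each of them by induction.
The two sums are then at most $\eta|I| + \eta(s-1)|I|$ and $\Lambda^s + (\Lambda/2) \cdot 2\Lambda^{s-1}$, respectively.
\end{proof}

The form of the second inequality matters.
However often we apply the lemma in succession, we pay the large factor $\Lambda^h$ only once.

\section{Traces and shattered sets}
\label{sec:shatter}

Our second way of splitting a set of pairs is by the trace of the second coordinate on a sample.
The following is a routine $\eps$-net argument, in the sense of Haussler and Welzl~\cite{HW}.

\begin{lemma}
\label{lem:net}
Let $I$ be a nonempty set of pairs and $0 < \delta \leq 1$.
There is a set $X \subseteq P$ with $|X| \leq 3h\delta^{-1}\log n$ such that, whenever all elements of $B \subseteq P$ have the same trace on $X$, we have
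\begin{equation*}
    \nu_I\bigl(D(b) \setminus \core(B)\bigr) \leq \delta|I| \qquad \text{for all } b \in B.
\end{equation*}
\end{lemma}
\begin{proof}
Let $X$ consist of the first coordinates of $\lceil 2h\delta^{-1}\log n \rceil$ independent uniformly random pairs in $I$.
If $\nu_I(D(b) \setminus D(b')) > \delta|I|/h$, then $X$ misses $D(b) \setminus D(b')$ with probability less than $n^{-2}$.
We can therefore choose $X$ to meet every such difference.
By Lemma~\ref{lem:core}, the set $D(b) \setminus \core(B)$ is a union of at most $h$ differences $D(b) \setminus D(b')$ with $b' \in B$, and none of these meets $X$.
\end{proof}

We call such a set $X$ a \emph{$\delta$-net} for $I$.
By the Sauer--Shelah lemma, there are at most $(1 + |X|)^v$ traces on $X$.
In our application, however, each class will choose further nets that depend on the class, so there is no single small sample to which this bound applies.
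We use instead a weighted form of Pajor's proof~\cite{Pajor} of that lemma.
For a nonempty set $B \subseteq P$ and a weight function $w \colon P \to [0,\infty)$, define
\begin{equation*}
    Z(B,w) = \sum_{Y \text{ shattered by } B} \ \prod_{a \in Y} w(a)
    \qquad \text{and} \qquad
    \|w\| = \sum_{a \in P} w(a).
\end{equation*}
The empty set is always shattered, so $Z(B,w) \geq Z(B,0) = 1$.
Moreover, $Z$ is nondecreasing in both arguments.

\begin{lemma}
\label{lem:pajor}
Let $B \subseteq P$ be nonempty and let $w$ and $w'$ be weight functions.
\begin{enumerate}
\item If $K \geq 1$, then $Z(B,Kw) \leq K^v Z(B,w)$.
\item We have $Z(B,w+w') \leq (1 + \|w'\|)^v Z(B,w)$.
\item If $B_1, \dotsc, B_m$ is the partition of $B$ by the trace on a set $X$, then
\begin{equation*}
    \sum_{k=1}^m Z(B_k,w) \leq Z(B, w + \one_X).
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because shattered sets have at most $v$ elements.
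For (ii), expand each product.
Since subsets of shattered sets are shattered, we obtain $Z(B,w+w') \leq Z(B,w)Z(B,w')$, and $Z(B,w') \leq \sum_{k=0}^v \|w'\|^k \leq (1 + \|w'\|)^v$.

By induction on $|X|$, it suffices to prove (iii) for $X = \{a\}$.
There is nothing to prove if $m = 1$, so let $m = 2$.
A set $Y$ shattered by $B_1$ or by $B_2$ does not contain $a$, and is shattered by $B$.
If $Y$ is shattered by both, then $B$ also shatters $Y \cup \{a\}$.
The term of $Y \cup \{a\}$ in $Z(B, w + \one_{\{a\}})$ is at least the term of $Y$, and this pays for the second occurrence of $Y$ on the left.
\end{proof}

\section{A hierarchy of partitions}
\label{sec:hierarchy}

Fix integers $K \geq 2$ and $T \geq 1$, and real numbers $Q \geq K$ and $W \geq 13hT^3\log n$.
Set
\begin{equation}
\label{eq:parameters}
    \delta = \frac{1}{4T^2}, \qquad
    \eta = \frac{\delta}{hKQ^2}, \qquad
    \Lambda = \frac{8h}{\eta^2} = 128h^3K^2Q^4T^4.
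\end{equation}
Lemma~\ref{lem:decomposition} will always be applied with this value of $\eta$.

Given a nonempty set $I$ of pairs, we construct partitions of $I$ at levels $0, 1, \dotsc, T+1$, each refining the previous one.
Their parts are called \emph{nodes}, and nodes at different levels are regarded as different even if they are equal as sets.
The \emph{children} of a node are the nodes of the next level that it contains.
For a node $N$ at level $i$, we write $N_0 \supseteq \dotsb \supseteq N_i = N$ for the nodes containing it at levels $0, \dotsc, i$.

Certain nodes will be declared \emph{fresh}, including all those at level $0$.
For a node $N$ at level $i \leq T$, let $i^* \leq i$ be largest such that $N_{i^*}$ is fresh, and write $N^* = N_{i^*}$.
We say that $N$ is \emph{branching} if
\begin{equation}
\label{eq:branching}
    i < T \qquad \text{and} \qquad K^{i - i^*}\,\frac{|N^*|}{|N|} \leq Q,
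\end{equation}
and \emph{resting} otherwise.

The nodes at level $0$ are the parts obtained by applying Lemma~\ref{lem:decomposition} to $I$.
The children of a node $N$ at level $i < T$ are obtained as follows.
\begin{enumerate}
\item For each $\tau \in [T]$, choose a $\delta K^{-\tau}$-net $X(N,\tau)$ for $N$.
\item Split the pairs $(a,b) \in N$ into classes according to the trace of $b$ on
\begin{equation*}
    X_N = \bigcup_{k=0}^{i} X(N_k, i+1-k).
\end{equation*}
\item If $N$ is branching, these classes are its children, and they are not fresh.
If $N$ is resting, apply Lemma~\ref{lem:decomposition} to each class.
The resulting parts are the children of $N$, and they are fresh.
\end{enumerate}
Finally, each node at level $T$ is split according to the second coordinate $b$, which gives the nodes at level $T+1$.

Three properties follow directly from the construction.

\begin{lemma}
\label{lem:properties}
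The hierarchy satisfies the following.
\begin{enumerate}
\item At each level $i \leq T$, the sum of $\dgn(N)$ over the fresh nodes $N$ is at most $\eta h|I|$.
\item If $N \supseteq M \supseteq M'$ are nodes at levels $i$, $j$ and $j+1$, where $i < j \leq T$, then
\begin{equation*}
    \nu_N\bigl(\core(M') \setminus \core(M)\bigr) \leq \delta K^{i-j}|N|.
\end{equation*}
\item If $K^T \leq n$, then each pair lies in at most $3\log n/\log Q$ resting nodes at levels less than $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
The fresh nodes at a given level arise from applying Lemma~\ref{lem:decomposition} to disjoint subsets of $I$, which gives (i).
For (ii), all elements of $B(M)$ have the same trace on the net $X(N,j-i)$, and $\core(M') \subseteq D(b)$ for any $b \in B(M') \subseteq B(M)$.

For (iii), let $N_0, \dotsc, N_T$ be the nodes containing the pair.
The sequence $K^i/|N_i|$ is increasing, and grows in total by a factor of at most $K^T|I| \leq n^3$.
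If $i < T$ and $N_i$ is resting, then the sequence grows by a factor greater than $Q$ from $i^*$ to $i$.
These intervals are disjoint, because the children of such a node are fresh.
\end{proof}

We now count the nodes.
The set $X_N$ can have about $K^{i+1}$ elements, so a single node may have about $K^{v(i+1)}$ children.
Nevertheless, the hierarchy grows on average by a factor of only about $K^v$ per level.
The reason is that a net of size about $K^\tau$ is chosen $\tau$ levels before it is used.
We give its elements weight $K^{-\tau}$ when it is chosen, and multiply all weights by $K$ at each level.

\begin{proposition}
\label{prop:count}
Let $m_i$ be the number of nodes at level $i$.
Then
\begin{equation*}
    m_i \leq 2^{i+1}\Lambda^h (KW)^{vi} \quad \text{for } 0 \leq i \leq T,
    \qquad \text{and} \qquad
    m_{T+1} \leq 2^{T+1}\Lambda^h n.
\end{equation*}
\end{proposition}
\begin{proof}
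For a node $N$ at level $i \leq T$, define
\begin{equation*}
    w_N = \sum_{k=0}^{i-1} \ \sum_{i-k < \tau \leq T} K^{i-k-\tau}\,\one_{X(N_k,\tau)}
    \qquad \text{and} \qquad
    \Phi(N) = \Lambda^{s(N)} Z(B(N), w_N) \geq 1.
\end{equation*}
At level $0$ we have $w_N = 0$, so the sum of $\Phi$ over this level is at most $2\Lambda^h$.

Suppose that $i < T$, and let $w' = \sum_{\tau=1}^{T} K^{-\tau}\one_{X(N,\tau)}$.
By Lemma~\ref{lem:net},
\begin{equation*}
    1 + \|w'\| \leq 1 + 3hT\delta^{-1}\log n \leq W.
\end{equation*}
All children $M$ of $N$ have the same weight function $w_M = w$.
Multiplying $w_N + w'$ by $K$ and separating the terms with $\tau = i+1-k$, we see that
\begin{equation*}
    w + \one_{X_N} \leq K(w_N + w').
\end{equation*}
Let $B_1, \dotsc, B_m$ be the partition of $B(N)$ by the trace on $X_N$.
Whether $N$ is branching or resting, the children $M$ with $B(M) \subseteq B_k$ satisfy $\sum_M \Lambda^{s(M)} \leq 2\Lambda^{s(N)}$.
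The three parts of Lemma~\ref{lem:pajor} now give
\begin{align*}
    \sum_{M \text{ child of } N} \Phi(M)
    &\leq 2\Lambda^{s(N)} \sum_{k=1}^m Z(B_k, w)
    \leq 2\Lambda^{s(N)} Z\bigl(B(N), w + \one_{X_N}\bigr) \\
    &\leq 2\Lambda^{s(N)} Z\bigl(B(N), K(w_N + w')\bigr)
    \leq 2(KW)^v\,\Phi(N).
\end{align*}
The first bound follows by induction on $i$.

For the second, consider the sum of $\Lambda^{s(N)}|B(N)|$ over a level.
It is at most $2\Lambda^h n$ at level $0$, and it at most doubles from each level $i < T$ to the next, since $\sum_k |B_k| = |B(N)|$.
As $m_{T+1}$ is the sum of $|B(N)|$ over level $T$, we are done.
\end{proof}

\section{Proving the upper bound}
\label{sec:main}

A linear extension that begins with $D(b)$ reverses every pair with second coordinate $b$, and so one can always reverse a proportion $1/n$ of a given set of pairs.
We use the hierarchy to serve about $K^T$ second coordinates at once.
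Elements that are close in the hierarchy have almost the same downset, so together they spoil few pairs elsewhere.
Low degeneracy stops them from spoiling each other's pairs until the next resting node.
At that node we do not branch, which puts the nets one level ahead of the branching from then on.

\begin{proposition}
\label{prop:extension}
Let $K$, $T$, $Q$, $W$ and $\Lambda$ be as in Section~\ref{sec:hierarchy}, and suppose that $(KW)^{vT} \leq n$.
Then for every nonempty set $I$ of pairs, some linear extension of $P$ reverses at least $|I|/\Gamma$ pairs of $I$, where
\begin{equation*}
    \Gamma = 8(T+1)\,2^T\Lambda^h\, n^{3\log K/\log Q}\cdot\frac{n}{K^T}.
\end{equation*}
\end{proposition}
\begin{proof}
Construct the hierarchy for $I$.

\medskip
\noindent\emph{The random tree.}
We grow a rooted tree whose vertices are labelled by nodes.
The root receives a node $N$ of level $0$ with probability $|N|/|I|$.
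A vertex with label $N$ has $K$ children if $N$ is branching, one child if $N$ is resting, and is a leaf if $N$ is at level $T+1$.
Each child independently receives a child $M$ of $N$ as its label, with probability $|M|/|N|$.
Labels may be repeated.
We speak of the level and the core of a vertex, and call it branching or resting, according to its label.
All pairs in the label of a leaf $x$ have the same second coordinate, denoted $b(x)$, and the core of $x$ is $D(b(x))$.

\medskip
\noindent\emph{The linear extension.}
For a resting vertex $y$ with label $M$, let $c(y)$ be the least element of $B(M)$ in the order $\preceq_{M^*}$ from~\eqref{eq:degeneracy}.
Order all resting vertices by the position of $c(y)$ in $\preceq_{M^*}$, breaking ties by any fixed rule.
Then order the leaves lexicographically by their sequences of resting ancestors, read from the root.

Suppose that a leaf $x'$ precedes a leaf $x$.
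Their last common ancestor is branching; let $N$ be its label.
Let $y'$ and $y$ be the first resting vertices on the paths from this ancestor to $x'$ and to $x$.
They exist, since level $T$ is resting, and the two sequences first differ at $y'$ and $y$.
No child of a branching node is fresh, so the label $M$ of either vertex has $M^* = N^*$.
Consequently,
\begin{equation}
\label{eq:order}
    c(y') \preceq_{N^*} c(y) \preceq_{N^*} b(x).
\end{equation}

List the leaves in order as $x_1, x_2, \dotsc$, and let $U_t = D(b(x_1)) \cup \dotsb \cup D(b(x_t))$.
These sets form a chain of downsets, so $P$ has a linear extension $L$ in which each $U_t$ is an initial segment.
Say that a pair $(a,b)$ in the label of $x_t$ is \emph{good at $x_t$} if $a \not\leq b(x_{t'})$ for all $t' < t$.
In that case $a \notin U_t$ and $b \in U_t$, so $L$ reverses $(a,b)$.

\medskip
\noindent\emph{A random pair is often good.}
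Walk from the root to a leaf $x$, moving at each step to a uniformly random child, and choose $(a,b)$ uniformly from the label of $x$.
Let $G$ be the event that $(a,b)$ is good at $x$.
We claim that
\begin{equation}
\label{eq:good}
    \PP(G) \geq 1/2.
\end{equation}

The same experiment can be described starting from the pair.
Choose $(a,b)$ uniformly from $I$, and label a path by the nodes $N_0, \dotsc, N_{T+1}$ containing it.
Whenever $N_i$ is branching, attach $K-1$ independent \emph{side branches} to the vertex at level $i$, each distributed as the subtree at a child of a vertex labelled $N_i$.

Fix $i < T$, and let $E_i$ be the event that some leaf $x'$ in a side branch at level $i$ precedes $x$ and satisfies $a \leq b(x')$.
Condition on $N_i = N$, which we may assume to be branching, and on the side branches at level $i$.
The pair $(a,b)$ is then uniform in $N$.
Suppose that $x'$ witnesses $E_i$, and let $y'$ be the first resting vertex on the path from level $i$ to $x'$.
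Cores increase along this path, and the last one contains $a$.
Hence one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item The core of $y'$ contains $a$.
Then $a \leq c(y')$, and $c(y') \preceq_{N^*} b$ by~\eqref{eq:order}.
\item Some proper descendant $z$ of $y'$ has $a$ in its core, while the parent of $z$ does not.
\end{enumerate}

For a given $y'$, the conclusion of (a) holds with probability at most
\begin{equation*}
    \frac{\dgn(N^*)}{|N|} \leq Q\,\frac{\dgn(N^*)}{|N^*|},
\end{equation*}
by~\eqref{eq:degeneracy} and~\eqref{eq:branching}.
If $y'$ is at level $j$, then~\eqref{eq:branching} applied to the label of its parent gives $K^{j-i} \leq KQ$.
No candidate for $y'$ is a descendant of another, and every vertex has at most $K$ children, so there are at most $KQ$ candidates.

For a given $z$ at level $j+1$, where $i < j \leq T$, the event in (b) has probability at most $\delta K^{i-j}$, by Lemma~\ref{lem:properties}(ii).
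The path from level $i$ to $z$ has $j+1-i$ steps, at least one of which leaves a resting vertex.
A uniformly random downward walk from its first vertex would therefore reach $z$ with probability at least $K^{i-j}$.
It follows that there are at most $K^{j-i}$ candidates for $z$ at level $j+1$.
Summing over $j$, case (b) has probability at most $T\delta$.

We now remove the conditioning.
Lemma~\ref{lem:properties}(i) gives
\begin{equation*}
    \EE\Bigl(\frac{\dgn(N_i^*)}{|N_i^*|}\Bigr)
    \leq \sum_{k=0}^{i} \ \sum_{\substack{M \text{ fresh} \\ \text{at level } k}} \frac{|M|}{|I|}\cdot\frac{\dgn(M)}{|M|}
    \leq T\eta h.
\end{equation*}
By~\eqref{eq:parameters}, we obtain $\PP(E_i) \leq KQ^2 T\eta h + T\delta = 2T\delta$.
If $G$ fails then one of $E_0, \dotsc, E_{T-1}$ occurs, and $2T^2\delta = 1/2$, so~\eqref{eq:good} follows.

\medskip
\noindent\emph{Few labels are repeated.}
For a leaf $x'$, let $\mu(x')$ be the number of leaves with the same label as $x'$.
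Given $N_0, \dotsc, N_{T+1}$, the expected number of leaves labelled $N_{T+1}$ in the side branches at level $i$ is at most $K^{T-i}|N_{T+1}|/|N_i|$, because no vertex branches at level $T$.
Let $Y = |N_{T+1}|/\mu(x)$.
Since $\EE(1/|N_i|) = m_i/|I|$, Proposition~\ref{prop:count} gives
\begin{equation}
\label{eq:repeats}
    \EE(1/Y)
    \leq \frac{1}{|I|}\Bigl(m_{T+1} + \sum_{i=0}^{T-1} K^{T-i}m_i\Bigr)
    \leq \frac{(T+1)\,2^{T+1}\Lambda^h n}{|I|},
\end{equation}
where we used that $K^{T-i}(KW)^{vi} \leq (KW)^{vT} \leq n$.

Let $\rho$ be the number of pairs of $I$ reversed by $L$, and let $g(x')$ be the number of pairs that are good at the leaf $x'$.
Distinct nodes at level $T+1$ are disjoint, so $\rho \geq \sum_{x'} g(x')/\mu(x')$.
Write $F = 3\log n/\log Q$.
By Lemma~\ref{lem:properties}(iii), every leaf has at least $T-F$ branching ancestors.
Given the tree, each leaf is therefore equal to $x$ with probability at most $K^{F-T}$, and so
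\begin{equation*}
    \EE(\one_G Y) \leq K^{F-T}\,\EE\Bigl(\sum_{x'} \frac{g(x')}{\mu(x')}\Bigr) \leq K^{F-T}\,\EE(\rho).
\end{equation*}
The Cauchy--Schwarz inequality gives $\PP(G)^2 \leq \EE(\one_G Y)\,\EE(1/Y)$.
Together with~\eqref{eq:good} and~\eqref{eq:repeats}, this yields
\begin{equation*}
    \EE(\rho) \geq \frac{K^{T-F}|I|}{4(T+1)\,2^{T+1}\Lambda^h n} = \frac{|I|}{\Gamma},
\end{equation*}
which completes the proof.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
Write $\lambda = \log n$ and $\ell = \loglog n$, so that $h\ell = v\theta^3\lambda$.
Since $\dim P \leq n$, the statement is trivial when $Cv\theta \geq 1$.
As $v\theta \geq (\ell/\lambda)^{1/3}$, by taking $C$ large we may assume that $\lambda \geq 128$ and $v\theta \leq 1/10$.
In particular, $h \leq h\ell \leq \theta\lambda$.
Set
\begin{equation*}
    K = \Bigl\lceil \exp\Bigl(\frac{\ell}{v\theta}\Bigr) \Bigr\rceil, \qquad
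    Q = K^{1/\theta}, \qquad
    W = 13\lambda^5, \qquad
    T = \Bigl\lfloor \frac{\lambda}{v\log(KW)} \Bigr\rfloor.
\end{equation*}
Then $\log K \leq 2\ell/(v\theta) = 2\theta^2\lambda/h$ and $\log W \leq 6\ell = 6v\theta^3\lambda/h$.
It follows that $v\log(KW) \leq \lambda$, and that
\begin{equation*}
    1 \leq T \leq \frac{\lambda}{v\log K} \leq \frac{\theta\lambda}{\ell}
    \qquad \text{and} \qquad
    h\log Q \leq 2\theta\lambda.
\end{equation*}
Thus $W \geq 13hT^3\lambda$ and $(KW)^{vT} \leq n$, so Proposition~\ref{prop:extension} applies.

We estimate the factors of $\Gamma$.
By~\eqref{eq:parameters},
\begin{equation*}
    h\log\Lambda \leq h(8\ell + 6\log Q) \leq 20\theta\lambda.
\end{equation*}
The choice of $T$ gives $(KW)^{T+1} > n^{1/v}$, and so
\begin{equation*}
    K^{-T} \leq n^{-1/v}KW^{T+1} \leq n^{-1/v}\exp(\theta\lambda + 12T\ell) \leq n^{-1/v + 13\theta}.
\end{equation*}
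Also $n^{3\log K/\log Q} = n^{3\theta}$, and $8(T+1)2^T \leq \exp(4T) \leq n^{4\theta}$.
Altogether, $\Gamma \leq n^{1 - 1/v + 40\theta}$.

Now apply Proposition~\ref{prop:extension} repeatedly, each time to the set of pairs that have not yet been reversed.
There are fewer than $n^2$ pairs, and their number is multiplied by at most $1 - 1/\Gamma$ in each round.
Hence
\begin{equation*}
    \dim P \leq \lceil 2\Gamma\lambda \rceil \leq \Gamma\lambda^2 \leq n^{1 - 1/v + 42\theta}. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:system}, Theorem~\ref{thm:vc} applies with $v = h = d-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forcing}]
In (i) we have $d \geq 3$ and $1/(d-1) > \eps$, so Theorem~\ref{thm:main} gives $f(d,n) < n^{1-\eps}$ for large $n$.
For (ii), let $d \geq 2$ be least such that $P$ does not contain $S_{d+1}$.
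Then Theorem~\ref{thm:main} gives
\begin{equation*}
    \frac{1}{d} \leq C\Bigl(\frac{\loglog n}{\log n}\Bigr)^{1/3} + \frac{2\loglog n}{\log n}
    \leq (C+2)\Bigl(\frac{\loglog n}{\log n}\Bigr)^{1/3}.
\end{equation*}
For large $n$ this forces $d \geq 3$, and so $P$ contains $S_d$.
\end{proof}

\section{Final remarks}
\label{sec:remarks}

We now know that $1/3 \leq \gamma_3 \leq 1/2$, and that
\begin{equation*}
    1 - \frac{1}{d-2} \leq \gamma_d \leq 1 - \frac{1}{d-1} \qquad \text{for } d \geq 4.
\end{equation*}
By Theorem~\ref{thm:vc}, any posets improving the lower bound for $d \geq 4$ must have VC-dimension exactly $d-1$.

Improving the upper bound leads to classical Tur\'an problems.
Hodor, Micek and Trotter~\cite{HMT} show by counting that a bipartite graph with $n$ vertices and $m$ edges has a spanning subgraph which, viewed as a poset of height two, has dimension at least $m/\log_2(n!)$.
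The comparability graph of $S_4$ is the graph of the $3$-dimensional cube.
An $n$-vertex graph with no copy of the cube therefore has at most $n^{1 + \gamma_4 + o(1)}$ edges.
A proof that $\gamma_4 = 1/2$ would thus go well beyond the bound $O(n^{8/5})$ of Erd\H{o}s and Simonovits~\cite{ES}.
There is no such obstacle to proving $\gamma_3 = 1/3$, and we suspect that this is the true value.

It would also be interesting to know how large a standard example is forced by almost linear dimension.
Proposition~\ref{prop:projective} with $q = 2$ shows that the bound in Corollary~\ref{cor:forcing}(ii) cannot be raised above $\log_2 n$.
Our exponent $1/3$ comes from balancing the three losses in Proposition~\ref{prop:extension}, namely $W^T$, $\Lambda^h$ and the resting levels, and we see no reason for it to be optimal.

Finally, although Corollary~\ref{cor:cover} applies to arbitrary sets of integers, it gives nothing new for the divisibility order on $[N]$, whose dimension is far below any power of $N$.
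Nor does it settle the questions of Souza and Versteegen~\cite{SV} on the largest $r$-cover-free families and on the dimension of the first and $k$-th layers of the cube.

\begin{thebibliography}{99}

\bibitem{BHKPTW}
C.~Bir\'o, P.~Hamburger, H.~A. Kierstead, A.~P\'or, W.~T. Trotter and R.~Wang,
\emph{Random bipartite posets and extremal problems},
Acta Math. Hungar. \textbf{161} (2020), 618--646.

\bibitem{BHP}
C.~Bir\'o, P.~Hamburger and A.~P\'or,
\emph{Standard examples as subposets of posets},
Order \textbf{32} (2015), 293--299.

\bibitem{DM}
B.~Dushnik and E.~W. Miller,
\emph{Partially ordered sets},
Amer. J. Math. \textbf{63} (1941), 600--610.

\bibitem{ES}
P.~Erd\H{o}s and M.~Simonovits,
\emph{Some extremal problems in graph theory},
Combinatorial Theory and its Applications I (Balatonf\"ured, 1969), North-Holland, 1970, 377--390.

\bibitem{FHRT}
Z.~F\"uredi, P.~Hajnal, V.~R\"odl and W.~T. Trotter,
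\emph{Interval orders and shift graphs},
Sets, Graphs and Numbers (Budapest, 1991), Colloq. Math. Soc. J\'anos Bolyai \textbf{60}, North-Holland, 297--313.

\bibitem{FK}
Z.~F\"uredi and J.~Kahn,
\emph{On the dimensions of ordered sets of bounded degree},
Order \textbf{3} (1986), 15--20.

\bibitem{HW}
D.~Haussler and E.~Welzl,
\emph{$\eps$-nets and simplex range queries},
Discrete Comput. Geom. \textbf{2} (1987), 127--151.

\bibitem{HMT}
J.~Hodor, P.~Micek and W.~T. Trotter,
\emph{On dimension of posets excluding a standard example},
arXiv:2610.24774 (2026).

\bibitem{LS}
D.~Lewis and V.~Souza,
\emph{The order dimension of divisibility},
J. Combin. Theory Ser. A \textbf{179} (2021), 105391.

\bibitem{Pajor}
A.~Pajor,
\emph{Sous-espaces $\ell_1^n$ des espaces de Banach},
Travaux en Cours \textbf{16}, Hermann, Paris, 1985.

\bibitem{SV}
V.~Souza and L.~Versteegen,
\emph{Improved bounds for the dimension of divisibility},
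arXiv:2202.04001 (2022).

\end{thebibliography}

\end{document}
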